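\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\title{Non-existence of volume-minimizing unit vector fields\\ on spheres of large radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cV}{\mathcal V}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We settle the Gluck--Ziller problem for round spheres of odd dimension
$n\ge5$ and large radius $r$: no smooth unit vector field minimizes the
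volume. The infimum is the volume of the singular radial field plus
$\pi r\vol(S^{n-1})+o(r)$, and every minimal unit vector field exceeds
it by at least a fixed multiple of $r$. The extra term is the volume of
a bundle of spheres over a meridian joining the two singular points. To
prove that this defect cannot be smoothed, we show that oriented minimal
submanifolds cannot converge to two orthogonal planes crossing along a
line, when the line has codimension at least three in each plane.
\end{abstract}

\section{Introduction}

The image of a unit vector field on a Riemannian manifold is a
submanifold of the unit tangent bundle, and its volume for the Sasaki
metric measures how far the field is from being parallel. Odd-dimensional
spheres have unit vector fields but no parallel ones. It is then natural
to ask what the least possible volume is, and whether some smooth field
has it.

In \cite{GZ}, Gluck and Ziller posed this problem and solved it on
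$S^3$, where the minimizers are the Hopf fields. In higher dimension the
Hopf fields of the unit sphere are not minimizers \cite{J}. Pedersen
\cite{P} found a field with one singular point and much smaller volume.
She conjectured that on the unit sphere this volume is the infimum and
that no smooth field attains it.

The volume is not homogeneous under dilations, so each radius gives a
different problem. Borrelli and Gil-Medrano proved in \cite{BG} that the
Hopf fields of $S^n(r)$, $n\ge5$, are stable exactly when
$r\le1/\sqrt{n-4}$. This dependence on the metric was pursued on Berger
spheres by Gil-Medrano and Hurtado \cite{GH}, and by Hurtado \cite{H},
who proved instability on all the Lorentzian ones. Such results discard
the natural candidate, but do not tell whether another field takes its
place. We refer to \cite{GM} for an account of the problem for arbitrary
radius.

Let $I(r)$ be the infimum of the volume of smooth unit vector fields on
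$S^n(r)$, with $n=2m+1\ge5$. In \cite{BCN}, Brito, Chac\'on and Naveira
showed that $I(r)$ is at least
\begin{equation}\label{B}
B(r)=\vol(S^n)\sum_{j=0}^m\binom mj^2\binom{2m}{2j}^{-1}r^{\,n-2j}.
\end{equation}
This is the volume of the radial field, which is singular at two
antipodal points. For the energy, the radial field gives the exact
infimum \cite{BBG}, and it follows that $I(r)=B(r)+o(r^{n-2})$ as
$r\to\infty$. Matuzas \cite{M} recently proved that $I(1)>B(1)$, and
that on the unit sphere smooth fields converging to a radial field have
limiting volume at least $2B(1)$.

In this work we answer both questions for large radius. In Section 3 we
prove that {\it for every odd $n\ge5$,
\[
I(r)=B(r)+\pi r\vol(S^{n-1})+o(r)\qquad\text{as }r\to\infty,
\]
and fields of volume $B(r)+O(r)$ subconverge to a radial field}. Thus
the Brito--Chac\'on--Naveira bound is exact in all its coefficients but
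the last one. The correction is the volume of the bundle of unit spheres
over a meridian. It is an analogue of the minimal connections of Brezis,
Coron and Lieb \cite{BCL} and of the vertical parts of Cartesian
currents \cite{GMS}.

Our main result, in Section 5, is that {\it for every odd $n\ge5$ and all
sufficiently large $r$, no smooth unit vector field on $S^n(r)$
minimizes the volume}. More precisely, {\it there is $\delta_n>0$ such
that, for these radii, every critical point of the volume has volume at
least $I(r)+\delta_n r$}. The threshold for $r$ is obtained by
compactness, and we make no claim about the radius one.

This cannot be read off from the expansion, because a smooth minimizer
might replace the meridian by a very thin tube. We show that, near a
typical point of such a tube, the image of the field would be close to
two orthogonal planes meeting along a line. In Section 4 we prove that
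{\it no smooth oriented minimal submanifold is close to such a pair}.
The pair is area-minimizing (see Lawlor \cite{La}), but our fields
minimize only among sections, so only the minimal surface equation is
available. The proof follows Simon's scheme of non-concentration and
blow-up \cite{S2}. Regularity near two planes was obtained for two-valued
Lipschitz graphs by Becker-Kahn \cite{BK}, and under a topological
hypothesis in \cite{BMW}. Entire stationary cycles asymptotic to two
transverse planes are studied by Lee \cite{Le} and by Li and Wang
\cite{LW}. Simon's estimates use points of high density, which a smooth
submanifold does not have. We replace them by two applications of
Stokes' theorem.

\section{Preliminaries}

Throughout, $n=k+1$ and $\omega=\vol(S^k)$. Except in Section 4,
$k=2m\ge4$. The letters $c,C$ denote positive constants that do not
depend on the index of any sequence.

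We identify the unit vector fields of $S^n(r)$ with those of the unit
sphere $S^n$ by the homothety. If $A=\nabla V$ is computed on $S^n$, the
volume of $V$ on $S^n(r)$ is
\[
F_r(V)=r^n\int_{S^n}\cV(A/r),\qquad \cV(A)=\sqrt{\det(\Id+A^tA)}.
\]
A smooth critical point of $F_r$ is called a \emph{minimal} unit vector
field. Its image is a minimal submanifold of the unit tangent bundle of
$S^n(r)$, by \cite{GL}.

Let $\sigma_j(A)$ be the coefficient of $t^j$ in $\det(\Id+tA)$. We will
use the following integral formula.

\begin{prop}[\cite{BLR}]\label{BLR}
Every smooth unit vector field $V$ on $S^{2m+1}$ satisfies
$\int\sigma_{2j}(\nabla V)=\binom mj\vol(S^{2m+1})$ for $0\le j\le m$.
\end{prop}

Let $v$ be a unit vector in an oriented Euclidean $n$-space, and $A$ an
endomorphism with image in $v^\perp$. Let
$\|A\|=\lambda_1\ge\dots\ge\lambda_k\ge0$ be the singular values of
$A$ as a map into $v^\perp$, and $\phi_a=\arctan\lambda_a$. We write
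$|\cdot|$ for Hilbert--Schmidt norms, so that
$\cV(A)^2=\sum_{j=0}^k|\Lambda^jA|^2$. Define the vector $J=J(A)$ by
\[
\det(J,X_1,\dots,X_k)=\det(v,AX_1,\dots,AX_k).
\]
Then $AJ=0$, $|J|=\lambda_1\cdots\lambda_k$ and
$\langle J,v\rangle=\sigma_k(A)$. Put
\[
A^\circ=A-\frac{\tr A}k(\Id-v\otimes v),\qquad
c_j=\binom mj\binom{2m}{2j}^{-1},
\]
\[
D(A)=\cV(A)-\sum_{j=0}^{m-1}c_j\sigma_{2j}(A)-|J(A)|.
\]
The next lemma is a quantitative form of the pointwise inequality behind
the bound of \cite{BCN}.

\begin{lem}\label{alg}
\begin{itemize}
\item[a)] $D(A)\ge c\,\cV(A)(\phi_1-\phi_k)^2$.
\item[b)] If $\|A\|\le L$, then $|A^\circ|^2\le C_L\,D(A)$.
\item[c)] If $\|A\|\ge1$, then $\cV(A)\le C(|J|+D)$. If $\|A\|\le1$, then
$\|A\|\le|J|^{1/k}+C\sqrt D$.
\end{itemize}
\end{lem}

\begin{proof}
Let $e_j$ be the elementary symmetric functions of the $\lambda_a$. Then
$|\sigma_j|\le e_j$, since $\sigma_j=\tr\Lambda^jA$, and
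\begin{equation}\label{split}
D=\Big(\cV-\sum_{j=0}^mc_je_{2j}\Big)+\sum_{j=1}^{m-1}c_j(e_{2j}-\sigma_{2j}).
\end{equation}
A given subset of $\{1,\dots,2m\}$ with $2j$ elements is a union of pairs
in a proportion $c_j$ of all perfect matchings. Hence $\sum c_je_{2j}$
is the average over the matchings of
\[
\prod_{\{a,b\}}(1+\lambda_a\lambda_b)=\cV\prod_{\{a,b\}}\cos(\phi_a-\phi_b).
\]
A proportion $1/(k-1)$ of the matchings contain $\{1,k\}$, and this gives
a).

With $\mu=\tr A/k$ we have
\begin{equation}\label{sigma2}
|A|^2=k\mu^2+|A^\circ|^2,\qquad
2\sigma_2=k(k-1)\mu^2-\tr\big((A^\circ)^2\big).
\end{equation}
Therefore
\[
(k-2)|A^\circ|^2\le(k-1)|A|^2-2\sigma_2
=\sum_{a<b}(\lambda_a-\lambda_b)^2+2(e_2-\sigma_2).
\]
As $m\ge2$, the term $e_2-\sigma_2$ occurs in \eqref{split}, and b)
follows from a).

If $\lambda_1\ge1$, either $\phi_k\ge\pi/8$ and $\cV\le C|J|$, or
$\phi_1-\phi_k\ge\pi/8$ and $\cV\le CD$. If $\lambda_1\le1$, then
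$\lambda_1\le\lambda_k+2(\phi_1-\phi_k)$. This proves c).
\end{proof}

For a smooth unit field $V$ with $A=\nabla V$, put $d=r^kD(A/r)\ge0$ and
$J=J(A)$. Proposition \ref{BLR} gives
\begin{equation}\label{excess}
\frac{F_r(V)-B(r)}r=\int_{S^n}d+\int_{S^n}\big(|J|-\langle J,V\rangle\big),
\qquad \int_{S^n}\langle J,V\rangle=\vol(S^n).
\end{equation}

\bigskip
Fix $p\in S^n$ and write $x=\exp_p(t\theta)$, with
$\theta\in S^k\subset T_pS^n$ and $0\le t\le\pi$. Let $S_t$ be the level
spheres of $t$. The \emph{radial field} $R=\nabla t$ satisfies
$\nabla R=\cot t\,(\Id-R\otimes R)$. The beta integral gives
\begin{equation}\label{beta}
\int_{S^n}\cot^{2j}t=c_j\vol(S^n)\qquad(0\le j\le m),
\end{equation}
and so $F_r(R)=B(r)$.

Parallel transport along the meridians trivializes $TS^n$ over
$S^n\setminus\{-p\}$. A unit field $V$ becomes a map $u$ into $S^k$, the
field $R$ becomes $u=\theta$, and $\nabla V=du+\Gamma u$, where
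$\Gamma(\partial_t)=0$ and
\begin{equation}\label{conn}
\Gamma(X)u=(\cos t-1)\big(\langle u,\theta\rangle X-\langle u,X\rangle\theta\big),
\qquad X\in T_\theta S^k .
\end{equation}

\bigskip
Finally, we recall Allard's compactness and regularity theorems
(\cite{Al}, \cite{S1}). Let $\Sigma_i$ be properly embedded minimal
submanifolds for metrics $g_i\to g$ in $C^4$, with locally bounded
volume. Then a subsequence converges to a $g$-stationary integral
varifold, and the supports converge locally in the Hausdorff sense. Near
a point where the limit is a smooth submanifold of multiplicity one,
$\Sigma_i$ is a single graph over it and the convergence is $C^2$.

\section{The infimum on spheres of large radius}

The upper bound holds for every radius. It is obtained by inserting a
dipole along a meridian, in the spirit of \cite{BCL}.

\begin{prop}\label{upper}
For all $r>0$, $I(r)\le B(r)+\pi\omega r$.
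\end{prop}

\begin{proof}
For a smooth map $f:S^k\to S^k$, let $V_f$ be the field on
$S^n\setminus\{\pm p\}$ given by $u=f(\theta)$. It is parallel along the
meridians and, with $L=df+\Gamma f$,
\[
F_r(V_f)=r\int_0^\pi\!\!\int_{S^k}\sqrt{\det(r^2\sin^2t\,\Id+L^tL)}\;d\theta\,dt.
\]
Fix $\theta_0\in S^k$ and a smooth non-increasing function $\beta$, equal
to $1$ near $0$ and to $0$ on $[1,\infty)$. For unit
$\zeta\perp\theta_0$ define
\[
f_\delta(\cos\alpha\,\theta_0+\sin\alpha\,\zeta)=\cos h\,\theta_0+\sin h\,\zeta,
\qquad h=\alpha+\pi\beta(\alpha/\delta).
\]
This map is smooth, being the antipodal map near $\theta_0$ and the
identity for $\alpha\ge\delta$. It has degree zero, because
$h(0)=h(\pi)$. Moreover $|df_\delta|\le C/\delta$ and, as $\delta\to0$,
\[
\int_{\{\alpha<\delta\}}|\det df_\delta|
=\vol(S^{k-1})\int_0^\delta|\sin h|^{k-1}|h'|\,d\alpha\longrightarrow\omega .
\]
The cap $\{\alpha<\delta\}$ has volume $O(\delta^k)$, and on it the
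integrand of $F_r$ is $|\det df_\delta|+O(\delta^{1-k})$, by
\eqref{conn}. Hence $F_r(V_{f_\delta})\to B(r)+\pi\omega r$.

Now fix $\delta$. The field $V_{f_\delta}$ has index zero at $p$, and
hence also at $-p$, by the Poincar\'e--Hopf theorem. At either pole, in
normal coordinates and in the radially parallel trivialization, it is a
homogeneous map of order zero with null-homotopic restriction to the unit
sphere. Extend it smoothly to the unit ball, and use this extension,
rescaled, in the ball of radius $\eta$. There $|\nabla V|\le C/\eta$ and
$\nabla V$ has rank at most $k=n-1$, so the volume over this ball is
$O(\eta)$. Let $\eta\to0$ and then $\delta\to0$.
\end{proof}

For the lower bound we need to recognize radial fields among Sobolev
fields. A rigidity statement of this kind is also proved in \cite{M}.

\begin{lem}\label{rigid}
Let $V$ be a unit vector field of class $W^{1,2}$ on $S^n$ with
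$\nabla V=\mu(\Id-V\otimes V)$ for some function $\mu$. Then $V$ is the
radial field of some point $p$.
\end{lem}

\begin{proof}
The Bochner identity
$\int\dive V\dive X-\tr(\nabla V\,\nabla X)=k\int\langle V,X\rangle$
holds for all fields of class $W^{1,2}$, by density. Here it reads
\begin{equation}\label{boch}
\int\mu\big((k-1)\dive X+\langle\nabla_VX,V\rangle\big)=k\int\langle V,X\rangle .
\end{equation}
Taking $X=fV$ with $f\in W^{1,2}\cap L^\infty$, we get
$\int\mu\,V(f)=\int(1-(k-1)\mu^2)f$. For smooth $X$ and
$f=\langle X,V\rangle$ we have $V(f)=\langle\nabla_VX,V\rangle$, since
$\nabla_VV=0$. Substituting in \eqref{boch},
\[
\int\mu\dive X=\int(1+\mu^2)\langle V,X\rangle .
\]
Thus $\mu\in W^{1,1}$, and $t=\operatorname{arccot}\mu\in(0,\pi)$
satisfies $\nabla t=V$. In $\R^{n+1}$ we have
$dV(X)=\nabla_XV-\langle X,V\rangle x$, and it follows that
$\cos t\,x-\sin t\,V$ has zero derivative. It is a constant unit vector
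$p$ with $\langle p,x\rangle=\cos t$, so $t$ is the distance to $p$.
\end{proof}

In the rest of this section, $r_i\to\infty$ and $V_i$ are smooth unit
fields with
\begin{equation}\label{almost}
F_{r_i}(V_i)\le B(r_i)+Cr_i .
\end{equation}
We write $A_i,J_i,d_i$ for the corresponding quantities on $S^n$, and
$N_i=\{\|A_i\|>r_i\}$. By \eqref{excess}, $d_i$ and $|J_i|$ are bounded
in $L^1$.

\begin{prop}\label{compact}
A subsequence of $V_i$ converges in $W^{1,1}$ to a radial field $R$.
Moreover, $\vol(N_i)\to0$, and $\int_{Z_i}|\Lambda^jA_i|\to0$ whenever
$j<k$ and $\vol(Z_i)\to0$.
\end{prop}

\begin{proof}
Apply Lemma \ref{alg}\,c) to $A_i/r_i$. It gives
\begin{align}
|\Lambda^jA_i|&\le Cr_i^{\,j-k}(|J_i|+d_i)&&\text{on }N_i,\quad 0\le j\le k,\label{onN}\\
|A_i|^j&\le C|J_i|^{j/k}+Cr_i^{\,j-k}d_i&&\text{off }N_i,\quad 2\le j\le k.\label{offN}
\end{align}
These inequalities and H\"older's inequality give the last sentence of
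the statement.

They also show that $\tilde A_i=A_i\mathbf 1_{S^n\setminus N_i}$ is
bounded in $L^2$ and that $A_i-\tilde A_i\to0$ in $L^1$. So, along a
subsequence, $V_i$ converges in $L^1$ to a unit field $V\in W^{1,2}$, and
$\tilde A_i\rightharpoonup\nabla V$ in $L^2$. By Lemma \ref{alg}\,b),
$\int|\tilde A_i^\circ|^2\le Cr_i^{2-k}\to0$. Hence $(\nabla V)^\circ=0$,
and $V=R$ is radial by Lemma \ref{rigid}.

By Proposition \ref{BLR} and \eqref{onN},
$\int\sigma_2(\tilde A_i)\to m\vol(S^n)$. Then \eqref{sigma2} and
\eqref{beta} give
\[
\int|\tilde A_i|^2\longrightarrow\frac k{k-1}\vol(S^n)=\int|\nabla R|^2 .
\]
Therefore $\tilde A_i\to\nabla R$ strongly in $L^2$, and
$A_i\to\nabla R$ in $L^1$.
\end{proof}

Pass to this subsequence, and use polar coordinates centred at the source
$p$ of $R$. Choose a measurable partition $S^n=G_i\cup H_i$ with
\[
\vol(H_i)\to0,\qquad \sup_{G_i}\big(|V_i-R|+|A_i-\nabla R|\big)\to0 .
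\]
Since $|\nabla R|^k$ is integrable,
\begin{equation}\label{good}
J_i\mathbf 1_{G_i}\longrightarrow\cot^kt\;R\quad\text{in }L^1(S^n).
\end{equation}
For $0<t<\pi$ define
\[
a_i(t)=\int_{S_t\cap H_i}|J_i|,\qquad
q_i(t)=-\int_{S_t\cap H_i}\langle J_i,R\rangle,
\]
so that $|q_i|\le a_i$.

\begin{prop}\label{flux}
We have $q_i\to\omega$ in $L^1_{\rm loc}(0,\pi)$, and
\begin{equation}\label{exact}
\frac{F_{r_i}(V_i)-B(r_i)}{r_i}=\int_{S^n}d_i+\int_0^\pi a_i(t)\,dt+o(1).
\end{equation}
\end{prop}

\begin{proof}
Let $u_i:S^n\setminus\{-p\}\to S^k$ represent $V_i$. Its restriction to
$S_t$ extends to a ball, so it has degree zero. That is,
\[
\int_{S_t}\langle J(du_i),R\rangle=0\qquad(0<t<\pi).
\]
Restrict $t$ to a compact subinterval of $(0,\pi)$. On $G_i$, $J(du_i)$
converges uniformly to $J(d\theta)=\sin^{-k}t\;R$, whose flux through
each $S_t$ is $\omega$. On $H_i$ we have
$|J(du_i)-J_i|\le C\sum_{j<k}|\Lambda^jA_i|$, and the integral of this
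tends to zero by Proposition \ref{compact}. The coarea formula gives the
first assertion.

By \eqref{good} and \eqref{beta}, $\int_{G_i}|J_i|\to\vol(S^n)$. Now
\eqref{exact} follows from \eqref{excess}.
\end{proof}

\begin{thm}\label{expansion}
For every odd $n\ge5$,
\[
\lim_{r\to\infty}\frac{I(r)-B(r)}r=\pi\vol(S^{n-1}).
\]
\end{thm}

\begin{proof}
Given $r_i\to\infty$, take $V_i$ with $F_{r_i}(V_i)\le I(r_i)+1$. By
Proposition \ref{upper}, \eqref{almost} holds. Since $a_i\ge|q_i|$,
Proposition \ref{flux} shows that, along a subsequence, the lower limit
of the quotient is at least $\pi\omega$. The opposite inequality is
Proposition \ref{upper}.
\end{proof}

\section{Minimal submanifolds near two orthogonal planes}

In this section $k\ge3$ is any integer and $n=k+1$. We write
$X=(s,z,w)\in\R\times\R^k\times\R^k$, $y=(z,w)$, and
\[
P_0=\{w=0\},\qquad P_1=\{z=0\},\qquad Q_\rho=\{|s|<\rho,\ |y|<\rho\}.
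\]
The two planes meet along the \emph{axis} $\{y=0\}$. We orient them by
$\Omega_0=ds\wedge dz^1\wedge\dots\wedge dz^k$ and
$\Omega_1=ds\wedge dw^1\wedge\dots\wedge dw^k$, and call $\xi_0,\xi_1$
their unit $n$-vectors. Norms and measures refer to the Euclidean metric
$g_E$ unless another metric is indicated. For a unit simple $n$-vector
$\xi$, put
\[
e(\xi)=\min_{j=0,1}|\xi-\xi_j|^2 .
\]

For a constant metric $g_0$, let $\Omega$ be a constant $n$-form such
that the function
\[
f(\xi)=|\xi|_{g_0}-\Omega(\xi),
\]
defined on the cone of non-zero simple $n$-vectors, vanishes together
with its differential at $\xi_0$ and at $\xi_1$. The conditions at
$\xi_0$ prescribe the coefficients of $\Omega$ with at most one factor
$dw^a$. Those at $\xi_1$ prescribe coefficients with at least $k-1\ge2$
such factors. So they are compatible, and we take the other coefficients
to be zero. Then $\Omega$ depends smoothly on $g_0$, and
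$\Omega=\Omega_0+\Omega_1$ for $g_0=g_E$. For an endomorphism $T$, put
\[
f'(\xi;T)=\frac d{dt}\Big|_{t=0}f\big((\Id+tT)_*\xi\big).
\]

\begin{lem}\label{cal}
Let $L(s,z,w)=(0,z,w)$. There is $\vartheta>0$ such that, if
$|g_0-g_E|\le\vartheta$, every unit simple $n$-vector $\xi$ satisfies
\begin{itemize}
\item[a)] $f'(\xi;L)\ge c\,e(\xi)$;
\item[b)] $|f'(\xi;Y\otimes\eta)|\le C|\eta|\big(|Y|\,e(\xi)+\dist(Y,P_j)\sqrt{e(\xi)}\big)$
for all vectors $Y$ and covectors $\eta$, where $e(\xi)=|\xi-\xi_j|^2$.
\end{itemize}
\end{lem}

\begin{proof}
For every $T$, $f'(\cdot\,;T)$ vanishes at $\xi_j$. If $T$ preserves
$P_j$, it vanishes there to second order, because
$(\Id+tT)_*\xi_j$ is a multiple of $\xi_j$. This proves b), on splitting
$Y$ into its components along $P_j$ and $P_j^\perp$.

It also shows that $f'(\cdot\,;L)$ vanishes to second order at $\xi_0$
and $\xi_1$ for every $g_0$. So, by continuity in $C^2$, it suffices to
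prove a) for $g_0=g_E$. In that case the trace of $L$ over $\xi$ is at
least $k$, and $f'(\xi;L)\ge k(1-\Omega(\xi))$.

Choose a $k$-plane in $\xi$ orthogonal to $\partial_s$, and let
$\alpha_1,\dots,\alpha_k$ be its principal angles with $\{s=0,\ w=0\}$.
If $\gamma\le1$ is the norm of $ds$ on $\xi$, then
\[
|\Omega_0(\xi)|+|\Omega_1(\xi)|=\gamma\Big(\prod\cos\alpha_a+\prod\sin\alpha_a\Big)
\le\gamma\min_{a\ne b}\cos(\alpha_a-\alpha_b).
\]
As $k\ge3$, the left side equals $1$ only if $\gamma=1$ and the angles
are all $0$ or all $\pi/2$. So $\Omega(\xi)<1$ except at $\xi_0$ and
$\xi_1$. Near these two points, $1-\Omega=e/2+O(e^{k/2})$. Hence
$1-\Omega\ge c\,e$.
\end{proof}

Let $g$ be a smooth metric on $Q_4$, and $\Sigma$ a smooth, oriented,
properly embedded, $g$-minimal $n$-submanifold of $Q_4$. We call
$(\Sigma,g)$ \emph{admissible} if $\vol(\Sigma)\le3\vol(P_0\cap Q_4)$
and, for $j=0,1$, the part of $\Sigma\cap Q_1$ that is closer to $P_j$
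than to the other plane has volume between $\frac12\vol(P_j\cap Q_1)$
and $\frac32\vol(P_j\cap Q_1)$. Let $\xi$ be the unit tangent $n$-vector
of $\Sigma$, let $\delta=\min(|z|,|w|)$, and put
\[
\kappa=\sum_{l=1}^4\sup_{Q_4}|\partial^lg|,\qquad
E(\Sigma,g)=\int_\Sigma\big(e(\xi)+\delta^2\big)+\sqrt\kappa .
\]

Consider admissible pairs $(\Sigma_i,g_i)$ with
$|g_i(0)-g_E|\le\vartheta$ and $E_i=E(\Sigma_i,g_i)\to0$. Along a
subsequence, $g_i$ tends to a constant metric $g_\infty$, and $\Sigma_i$
to a stationary integral varifold supported in $P_0\cup P_1$. The axis
does not disconnect either plane, so by the constancy theorem \cite{S1}
each plane has constant multiplicity. By admissibility both
multiplicities are one. Thus
\begin{equation}\label{limit}
\Sigma_i\longrightarrow P_0+P_1\quad\text{as varifolds in }Q_4 .
\end{equation}
On compact sets away from the axis, $\Sigma_i$ then consists of two
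graphs
\[
w=\varphi_i^0(s,z),\qquad z=\varphi_i^1(s,w),
\]
with $\varphi_i^j\to0$ in $C^2$. They are oriented like $P_0$ and $P_1$,
because $\int e\to0$. The next lemma shows that $E_i$ does not
concentrate on the axis.

\begin{lem}\label{nonconc}
For such a sequence and $0<\rho<1/4$,
\[
\limsup_{i\to\infty}\ \frac1{E_i}\int_{\Sigma_i\cap Q_1\cap\{|y|<\rho\}}(e+\delta^2)
\le\frac C{|\log\rho|}.
\]
\end{lem}

\begin{proof}
Let $\Sigma_i^0$ be the part of $\Sigma_i$ where $e=|\xi-\xi_0|^2$, and
$\Sigma_i^1$ the rest. Put $h=|w|$ on $\Sigma_i^0$ and $h=|z|$ on
$\Sigma_i^1$, so that $\delta\le h$. We first prove that, for large $i$,
\begin{equation}\label{hardy}
\int_{\Sigma_i\cap Q_2}\frac{h^2}{|y|^2}\le CE_i .
\end{equation}

Let $\alpha$ be the contraction of $\Omega_0$ with
$\sum z^a\partial_{z^a}$, and let $\psi=|w|^2/|y|^2$. The form
$\psi\alpha$ is locally Lipschitz, $ds\wedge\alpha=0$, and
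\[
d(\psi\alpha)=\Big(k-\frac{2|z|^2}{|y|^2}\Big)\psi\,\Omega_0
+\sum_a\frac{\partial\psi}{\partial w^a}\,dw^a\wedge\alpha,
\qquad |z|\,|\nabla_w\psi|\le2\sqrt\psi .
\]
On $\Sigma_i^0$ we have $\Omega_0(\xi)=1-e/2$ and
$|(dw^a\wedge\alpha)(\xi)|\le C|z|\sqrt e$. On $\Sigma_i^1$ we have
$|\Omega_0(\xi)|\le Ce$ and $|(dw^a\wedge\alpha)(\xi)|\le C|z|e$,
because these forms contain at least $k-1\ge2$ factors $dz^b$. Hence
\[
d(\psi\alpha)(\xi)\ge\tfrac12\psi-Ce\ \text{ on }\Sigma_i^0,\qquad
|d(\psi\alpha)(\xi)|\le Ce\ \text{ on }\Sigma_i^1 .
\]
Apply Stokes' theorem to $\chi(s)\beta(|y|)\psi\alpha$, where $\chi$ and
$\beta$ are cut-off functions equal to $1$ on $[-2,2]$ and supported in
$(-3,3)$. The term with $d\chi$ vanishes. The term with $d\beta$ is
supported where $\Sigma_i$ consists of the two graphs. It is bounded by
$C\delta^2$ on the first graph and by $Ce$ on the second. So
$\int_{\Sigma_i^0\cap Q_2}\psi\le CE_i$. Exchanging the roles of $z$ and
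$w$ completes the proof of \eqref{hardy}. In particular, the integral of
$\delta^2$ in the statement is at most $C\rho^2E_i$.

Now take $g_0=g_i(0)$ in Lemma \ref{cal}, and let $Y$ be a compactly
supported vector field. The first variation of the $g_i$-volume of
$\Sigma_i$ along $Y$ vanishes by minimality, and that of $\int\Omega$
vanishes by Stokes' theorem. Replacing $g_i$ by $g_0$, we obtain
\[
\Big|\int_{\Sigma_i}f'(\xi;\nabla Y)\Big|\le C\kappa_i\|Y\|_{C^1}
\le CE_i^2\|Y\|_{C^1}.
\]
Choose $Y=\chi(s)\beta(|y|)LX$ with new cut-off functions. The function
$\chi$ equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. The function
$\beta$ equals $1$ on $[0,\rho]$, vanishes on $[\sqrt\rho,\infty)$, and
satisfies $a|\beta'(a)|\le C/|\log\rho|$. Then
\[
\nabla Y=\chi\beta L+LX\otimes d(\chi\beta),\qquad
|y|\,|d(\chi\beta)|\le C/|\log\rho| .
\]
Since $\dist(LX,P_j)=h$ on $\Sigma_i^j$, Lemma \ref{cal} gives
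\[
c\int_{\Sigma_i}\chi\beta\,e\le\frac C{|\log\rho|}
\int_{\Sigma_i\cap Q_2}\Big(e+\frac h{|y|}\sqrt e\Big)+CE_i^2 .
\]
We conclude by \eqref{hardy} and the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{decay}
There are $\tau\in(0,1/10)$ and $E_*,C_*>0$ with the following property.
Let $(\Sigma,g)$ be admissible, with $|g(0)-g_E|\le\vartheta$ and
$E=E(\Sigma,g)\le E_*$. Then there is an affine map $\Phi$, whose
coefficients differ from those of the identity by at most $C_*\sqrt E$,
such that for $\Psi(X)=\Phi(\tau X)$ the pair
\[
\Sigma'=\Psi^{-1}(\Sigma)\cap Q_4,\qquad g'=\tau^{-2}\Psi^*g
\]
is admissible, $E(\Sigma',g')\le E/2$ and $|g'(0)-g(0)|\le C_*\sqrt E$.
\end{prop}

\begin{proof}
Note that $E>0$, since $P_0\cup P_1$ is not smooth. It suffices to find
$\tau$ and $C_*$, depending only on $k$, for which the conclusion holds
along a subsequence of any sequence with $E_i\to0$.

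The coordinate functions have Laplacian $O(\kappa_i)=O(E_i^2)$ on
$\Sigma_i$. By elliptic estimates, along a subsequence,
$\varphi_i^j/\sqrt{E_i}$ converges in $C^1_{\rm loc}$ away from the axis
to a map $\varphi^j$. This map is harmonic for $g_\infty|_{P_j}$, and
\[
\int_{P_j\cap Q_4}|\varphi^j|^2+|\nabla\varphi^j|^2\le C .
\]
The axis has zero capacity in $P_j$, so $\varphi^j$ extends harmonically
across it, and its $C^2$ norm on $P_j\cap Q_1$ is bounded in terms of
$k$. Let $l^j$ be its Taylor polynomial of degree one at the origin, and
define $\Phi_i$ by
\[
\Phi_i^{-1}(s,z,w)=\big(s,\ z-\sqrt{E_i}\,l^1(s,w),\ w-\sqrt{E_i}\,l^0(s,z)\big).
\]
The bounds on $\Phi_i$ and on $g_i'(0)-g_i(0)$ hold with a constant $C_*$
depending only on $k$. By \eqref{limit}, the new pairs are admissible for
large $i$.

Away from the axis, $\Phi_i^{-1}(\Sigma_i)$ consists of the graphs of
$\sqrt{E_i}(\varphi^j-l^j+o(1))$, with errors tending to zero in
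$C^1_{\rm loc}$. At any point, the value of $e+\delta^2$ after applying
$\Phi_i^{-1}$ is at most $2(e+\delta^2)+CE_i$. By Lemma \ref{nonconc}
and \eqref{limit}, the contribution of $Q_1\cap\{|y|<\rho\}$ is then at
most $C(|\log\rho|^{-1}+\rho^k)E_i$ for large $i$. Letting first
$i\to\infty$ and then $\rho\to0$, we get
\[
\limsup_{i\to\infty}\frac1{E_i}\int_{\Sigma_i'}(e+\delta^2)
\le\frac C{\tau^n}\sum_{j=0,1}\int_{P_j\cap Q_{5\tau}}
\Big(|\nabla(\varphi^j-l^j)|^2+\frac{|\varphi^j-l^j|^2}{\tau^2}\Big)\le C\tau^2 .
\]
Also $\kappa_i'\le2\tau\kappa_i$ for large $i$. It remains to fix $\tau$
with $C\tau^2+\sqrt{2\tau}<1/2$.
\end{proof}

\begin{thm}\label{planes}
Let $k\ge3$. Let $g_i\to g$ be smoothly converging metrics on a
neighbourhood of the origin of $\R^{2k+1}$, with $g(0)=g_E$. No sequence
of smooth, oriented, properly embedded $g_i$-minimal submanifolds of this
neighbourhood converges as varifolds to $P_0+P_1$.
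\end{thm}

\begin{proof}
Suppose that such a sequence exists. Away from the axis it converges in
$C^2$, with two connected sheets. After passing to a subsequence and
changing the signs of $z^1$ and $w^1$ if necessary, the sheets are
oriented like $P_0$ and $P_1$. The volume near the axis is small, so
$\int(e+\delta^2)\to0$ locally. Dilate by a large fixed factor to make
$\kappa$ small, and then take $i$ large. We obtain an admissible pair
$(\Sigma,g)$ with $|g(0)-g_E|\le\vartheta/2$ and with $E$ as small as we
wish.

Now apply Proposition \ref{decay} repeatedly. The pairs
$(\Sigma^{(l)},g^{(l)})$ so obtained satisfy $E^{(l)}\le2^{-l}E$. The
iteration never stops, because $C_*\sum_l\sqrt{E^{(l)}}\le\vartheta/2$.
The composite of the first $l$ maps $\Psi$ has linear part $\tau^lT_l$,
where $T_l$ converges to an invertible map. The images of $Q_4$ under
these composites are nested and shrink to a point, which belongs to
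$\Sigma$.

As $\Sigma$ is smooth and embedded at that point, a subsequence of
$\Sigma^{(l)}$ converges to a single affine plane. But $E^{(l)}\to0$, so
by \eqref{limit} the limit is $P_0+P_1$. This is a contradiction.
\end{proof}

\begin{nota}
The theorem is false for $k=2$, as the products of a line with the
complex curves $zw=\varepsilon$ show.
\end{nota}

\section{Non-existence of minimizers}

We return to $k=2m\ge4$. Let $r_i\to\infty$, and let $V_i$ be smooth unit
fields with
\begin{equation}\label{sharp}
F_{r_i}(V_i)\le B(r_i)+(\pi\omega+o(1))\,r_i .
\end{equation}
We pass to a subsequence and keep the notation of Section 3. We first
find a point where $V_i$ varies quickly, inside a thin slab on which the
estimates of that section are almost equalities.

\begin{lem}\label{slab}
For large $i$ there are $t_i\in[\pi/8,7\pi/8]$ and
$x_i\in S_{t_i}\cap N_i$ such that
\[
r_i\int_{|t-t_i|<2/r_i}\Big(|a_i(t)-\omega|+|q_i(t)-\omega|+\int_{S_t}d_i\Big)\,dt
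\longrightarrow0 .
\]
\end{lem}

\begin{proof}
Since $a_i\ge|q_i|$ and $q_i\to\omega$ in $L^1_{\rm loc}$, we have
$(\omega-a_i)_+\to0$ in $L^1(0,\pi)$. By \eqref{exact} and \eqref{sharp},
it follows that
\[
\int_{S^n}d_i\to0,\qquad a_i\to\omega\ \text{ in }L^1(0,\pi),\qquad
\int_{S^n}\big(|J_i|-\langle J_i,V_i\rangle\big)\to\pi\omega ,
\]
the last by \eqref{excess}.

If $A^\circ=0$ and $A\ne0$, then $|J|=\sigma_k>0$, because $k$ is even.
By homogeneity and compactness, for each $\eta>0$ there is $C_\eta$ with
\[
|J|-\sigma_k\le\eta|J|+C_\eta|A^\circ|^k\quad\text{for all }A .
\]
Off $N_i$, Lemma \ref{alg}\,b) gives $|A_i^\circ|^k\le Cd_i$. Hence the
integral of $|J_i|-\langle J_i,V_i\rangle$ over $S^n\setminus N_i$ tends
to zero, and therefore $\int_{N_i}|J_i|\ge\pi\omega/2-o(1)$. The
contribution of $N_i\cap G_i$ tends to zero, by \eqref{good}.

Let $T_i$ be the set of $t$ for which $S_t$ meets $N_i$. We have shown
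that $\int_{T_i}a_i\ge\pi\omega/2-o(1)$. So $T_i$ has measure at least
$\pi/2-o(1)$, and its intersection with $[\pi/8,7\pi/8]$ has measure at
least $\pi/4-o(1)$. By Fubini's theorem, the expression in the statement,
as a function of $t_i$, tends to zero in $L^1[\pi/8,7\pi/8]$. We can thus
choose $t_i$ in that intersection.
\end{proof}

Take normal coordinates $(s,z)\in\R\times\R^k$ on $S^n(r_i)$, centred at
$x_i$ and with $\partial_s=R$ at the origin. Trivialize the tangent
bundle by parallel transport from $x_i$, and let $U=\{|s|<1,\ |z|<1\}$.
The Sasaki metrics converge smoothly to the product metric of
$U\times S^k$. The image of $V_i$ over $U$ is the graph $\Sigma_i$ of a
map $\hat u_i:U\to S^k$.

\begin{prop}\label{blowup}
Suppose that each $V_i$ is minimal on $S^n(r_i)$. Then a subsequence of
$\Sigma_i$ converges as varifolds to
\[
\big(U\times\{v_0\}\big)+\big((-1,1)\times\{z_0\}\times S^k\big),
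\]
each term with multiplicity one, for some $v_0\in S^k$ and $|z_0|<1$.
\end{prop}

\begin{proof}
Let $\hat A_i=A_i/r_i$ be the covariant derivative of $V_i$ on
$S^n(r_i)$, and $\hat J_i=J(\hat A_i)$. The set $U$ lies in
$\{|t-t_i|<(1+o(1))/r_i\}$. On $U$ we have $R\to\partial_s$ uniformly,
and on $U\cap G_i$ we have $\hat A_i\to0$ uniformly. So Lemma \ref{slab}
gives, for the measure of $S^n(r_i)$,
\begin{equation}\label{local}
\int_U\big(D(\hat A_i)+|\hat J_i|+\langle\hat J_i,\partial_s\rangle\big)\to0,
\qquad \limsup_{i\to\infty}\int_U|\hat J_i|\le2\omega,\qquad \|\hat A_i(0)\|>1 .
\end{equation}
By Lemma \ref{alg}\,c), $\cV\le C(1+|J|+D)$, so the $\Sigma_i$ have
bounded volume. A subsequence converges to a stationary integral varifold
$\mathbf M$ in $U\times S^k$. We may assume that the corresponding
measures on the bundle of oriented $n$-planes converge as well.

\emph{The tangent planes of $\mathbf M$.} The components of the unit
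$n$-vector of the graph of $A$ are the minors of $A$ divided by $\cV$.
Hence $1/\cV$, $|A|/\cV$, $J/\cV$ and $D/\cV$ extend continuously to the
closure of the set of graph planes. So do the $\phi_a$, which are
principal angles with the horizontal space. By \eqref{local}, almost
every limit plane, at a point $(x,v)$, satisfies
\[
D/\cV=0,\qquad |J/\cV|+\langle J/\cV,\partial_s\rangle=0 .
\]
By Lemma \ref{alg}\,a), all its angles $\phi_a$ are equal.

If they equal $\pi/2$, the plane is the sum of $T_vS^k$ and the
horizontal line spanned by the unit vector $J/\cV$. So it is
$\R\partial_s\oplus T_vS^k$, and we call it \emph{vertical}. Otherwise,
by Lemma \ref{alg}\,b), it is the graph of $\mu(\Id-v\otimes v)$ for some
$\mu$. Then $J=\mu^kv$, and so $\mu=0$ or $v=-\partial_s$. Since
$\mathbf M$ is rectifiable, at almost every point of
$U\times\{-\partial_s\}$ its tangent plane is tangent to this
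submanifold, and again $\mu=0$. Thus almost every tangent plane of
$\mathbf M$ is horizontal or vertical.

\emph{The horizontal part.} The function $|A|/\cV$ vanishes on both kinds
of planes. Hence $d\hat u_i\to0$ in $L^1_{\rm loc}(U)$, and we may assume
that $\hat u_i$ tends to a constant $v_0$ in $L^1_{\rm loc}$. The
function $1/\cV$ is $1$ on horizontal planes and $0$ on vertical ones.
For $\psi\in C_c(U\times S^k)$,
\[
\int\frac\psi\cV\,d\mathbf M=\lim_{i\to\infty}\int_U\psi(x,\hat u_i(x))\,dx
=\int_U\psi(x,v_0)\,dx .
\]
So the horizontal part of $\mathbf M$ is $U\times\{v_0\}$, with
multiplicity one.

\emph{The vertical part.} The remaining part $\mathbf M'$ is therefore
stationary and integral, and its mass is at most $2\omega$ by
\eqref{local}. Test its stationarity with the fields $\psi(z)Y(s,v)$,
where $Y$ is tangent to $(-1,1)\times S^k$ and has compact support. This
shows that the weight measure of $\mathbf M'$ is the product of the
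Riemannian measure of $(-1,1)\times S^k$ and a measure $\nu$ on
$\{|z|<1\}$, of total mass at most $1$. The density of $\mathbf M'$ at
$(s,z,v)$ is $\nu(\{z\})$, and it is a positive integer almost
everywhere. Hence $\nu$ is zero or a unit Dirac mass.

If $\nu=0$, Allard's theorem shows that $\Sigma_i$ converges to
$U\times\{v_0\}$ in $C^2_{\rm loc}$. This contradicts
$\|\hat A_i(0)\|>1$.
\end{proof}

\begin{thm}\label{main}
For every odd $n\ge5$ there are $\rho_n,\delta_n>0$ such that, if
$r\ge\rho_n$, every minimal unit vector field $V$ on $S^n(r)$ satisfies
\[
F_r(V)\ \ge\ B(r)+\big(\pi\vol(S^{n-1})+\delta_n\big)r\ \ge\ I(r)+\delta_nr .
\]
In particular, for $r\ge\rho_n$ no smooth unit vector field on $S^n(r)$
minimizes the volume.
\end{thm}

\begin{proof}
The second inequality is Proposition \ref{upper}. If the first one failed
for every choice of $\rho_n$ and $\delta_n$, there would be
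$r_i\to\infty$ and minimal unit fields $V_i$ on $S^n(r_i)$ satisfying
\eqref{sharp}. Apply Proposition \ref{blowup}, and use coordinates
$(s,\,z-z_0,\,\exp_{v_0}^{-1}v)$ near the point $(0,z_0,v_0)$. In these
coordinates the limit metric is Euclidean at the origin, and the limit
varifold is $P_0+P_1$. The graphs $\Sigma_i$ are smooth, oriented,
properly embedded and minimal. This contradicts Theorem \ref{planes}.

Finally, a smooth minimizer would be a minimal unit vector field of
volume $I(r)$.
\end{proof}

\begin{nota}
The fields of constant length $\ell$ on the unit sphere correspond to the
unit fields on $S^n(1/\ell)$. So there is no volume minimizer among
smooth fields of any sufficiently small constant length. The hypothesis
$n\ge5$ enters in Lemma \ref{alg}\,b) and in Theorem \ref{planes}. Both
fail for $n=3$, where the Hopf fields have volume $B(r)$ for every $r$.
Our method gives no explicit value for $\rho_n$, and it does not decide
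the question for the radii below it.
\end{nota}

\end{document}
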